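# Extending holomorphic line bundles by making them flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fornæss, Sibony and Wold proved that a holomorphic line bundle on a superlevel set of a proper Morse function with three positive Levi eigenvalues extends to the whole manifold. We give a short proof that treats regular and critical points alike. Near a boundary point the bundle has a holomorphic connection. The curvature extends by Hartogs' phenomenon, so the connection can be made flat. The superlevel set is locally simply connected, so the bundle is trivial near that point. We also prove the two classical local facts that the argument uses, and recover the other main results of the original paper.

## 1. Introduction

Manifolds are second countable, and line bundles are holomorphic. Following the convention of [FSW], we call a real $C^2$ function *$q$-convex* if its Levi form has at least $q$ positive eigenvalues at every point.

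**Theorem** ([FSW, Theorem 1.7]). *Let $X$ be a complex manifold, $I\subset\mathbb R$ an interval, and $\rho:X\to I$ a proper 3-convex Morse function. For every $c\in I$, every line bundle on $\{\rho>c\}$ extends to $X$.*

This includes both cases $I=(a,b)$ and $I=[a,b)$ of [FSW].

### Previous proofs

The problem is to show that a line bundle on $\Omega=\{\rho>t\}$ is trivial near each point of $\partial\Omega$. Fornæss, Sibony and Wold first prove topological triviality, and then solve a $\bar\partial$-equation using Andreotti–Grauert [AG]. Their key difficulty is a critical point of index $2n-3$, where $n=\dim X$. There $\Omega$ is locally homotopy equivalent to $S^2$, so it carries nontrivial topological line bundles. To pass such a point they use:

1. a normal form for $\rho$ adapted to the complex structure, followed by several modifications of $\rho$;
2. a separate extension theorem across totally real 3-manifolds, proved with winding numbers;
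3. an auxiliary function that is flattened near the critical point, and a second extension process along its level sets;
4. a reduction of the general case to a three-dimensional slice.

On Stein manifolds, Ivashkovich [Iv] studied extension of roots of line bundles, with a separate treatment of critical points of maximal index. Andrist, Shcherbina and Wold [ASW] proved a version for vector bundles on Stein manifolds. They use Siu's extension theorem for coherent sheaves, together with analogues of steps 1–3. Chen [Ch] showed that the sublevel set cannot be replaced by an arbitrary compact set. The recent preprint [Al] assumes at least four positive eigenvalues, which excludes the difficult case.

### What is new

The new ingredient is Lemma 1 below, which replaces all of steps 1–4. It shows that only the local fundamental group of $\Omega$ matters. Since $S^2$ is simply connected, there is no exceptional index. The function $\rho$ is never modified in the main argument, and no extension theorem for bundles, divisors or coherent sheaves is used.

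The obstruction to a holomorphic connection is Atiyah's class [At]. Connections have been used to extend bundles in other settings, notably by Buchdahl and Harris [BH]. I have not seen them applied to this theorem.

Section 2 is the entire proof, given the two classical local facts on which [FSW] also relies. Section 3 proves these facts from textbook material, and a reader who accepts [AG] can skip it. Section 4 gives uniqueness and Theorems 1.6, 1.8 and 2.1 of [FSW], the last without real analyticity.

## 2. Proof of the theorem

Here are the two local facts; see [AG, Proposition 12] and [HL, Theorem 13.8]. Let $\rho(p)=t$ and $\Omega=\{\rho>t\}$. Every neighbourhood $U$ of $p$ contains a neighbourhood $V$ of $p$ with the following properties.

**(A)** *If $\rho$ is 2-convex, every $g\in\mathcal O(\Omega\cap U)$ agrees on $\Omega\cap V$ with a function in $\mathcal O(V)$.*

**(B)** *If $\rho$ is 3-convex, the restriction $H^1(\Omega\cap U,\mathcal O)\to H^1(\Omega\cap V,\mathcal O)$ is zero.*

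A 1-convex function has no local maximum, so $\overline\Omega=\{\rho\ge t\}$. By the identity theorem, a holomorphic germ at a point of $\overline\Omega$ is determined by its values on $\Omega$.

**Lemma 1.** *Let $\rho$ be 3-convex, $\rho(p)=t$ and $\Omega=\{\rho>t\}$. Suppose $p$ has arbitrarily small neighbourhoods $W$ with $\Omega\cap W$ simply connected. Then every line bundle $L$ on $\Omega$ is trivial on some such $\Omega\cap W$.*

*Proof.* Let $(g_{ij})$ be a cocycle defining $L$. In coordinates at $p$, the coefficients of the forms $dg_{ij}/g_{ij}$ are additive cocycles. By (B), over $\Omega\cap V$ for a small ball $V$ around $p$, there are holomorphic 1-forms $\theta_i$ with
$$dg_{ij}/g_{ij}=\theta_i-\theta_j .$$
The left side is closed, so the forms $d\theta_i$ glue to a closed holomorphic 2-form $\omega$ on $\Omega\cap V$.

After shrinking the ball, $\omega$ extends to $V$ by (A), applied to its coefficients. The extension is closed by the identity theorem. By the Poincaré lemma, $\omega=d\eta$ for a holomorphic 1-form $\eta$ on $V$.

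The forms $\theta_i-\eta$ are closed. After refining the cover, we can write $\theta_i-\eta=dh_i$ with $h_i$ holomorphic. Then
$$d\log\bigl(g_{ij}e^{h_j-h_i}\bigr)=0 .$$
Thus $L|_{\Omega\cap V}$ has locally constant transition functions, and so is trivial on every simply connected open subset. Take $W\subset V$. ∎

**Lemma 2.** *If $\rho$ is a 3-convex Morse function, the topological hypothesis of Lemma 1 holds at every point $p$.*

*Proof.* At a regular point, $\Omega$ is locally a half-ball. At a critical point, the Morse lemma gives a real chart in which $\rho=t+|x|^2-|y|^2$, with $x\in\mathbb R^k$ and $y\in\mathbb R^{2n-k}$. (A topological chart suffices.) For $W=\{|x|<\varepsilon,\ |y|<\varepsilon\}$, the set $\Omega\cap W=\{|y|<|x|<\varepsilon\}$ is homotopy equivalent to $S^{k-1}$.

It remains to see that $k\ge3$. The real Hessian $Q$ at $p$ is negative definite on a subspace $E$ of real codimension $k$. The Levi form is a positive multiple of $Q(v)+Q(iv)$. It is therefore negative definite on $E\cap iE$, which has complex codimension at most $k$. Hence it has at most $k$ positive eigenvalues. ∎

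For gluing we use a standard fact of general topology [Go, II.3.3.1 and II.4.11.1]. Here $\mathcal G|_F$ is the sheaf on $F$ that has the same stalks as $\mathcal G$.

**(T)** *Let $F$ be a closed subset of a manifold, and let $\mathcal G$ be a sheaf on the manifold. Every section of $\mathcal G|_F$ extends to a neighbourhood of $F$. If $\mathcal G$ is abelian, so does every class in $H^1(F,\mathcal G|_F)$.*

**Proof of the Theorem.** Put $X_t=\{\rho>t\}$. Consider pairs $(t,L)$, where $-\infty\le t\le c$ and $L$ is an extension of the given bundle to $X_t$. Take the underlying set of $L$ to be $X_t\times\mathbb C$, and order the pairs by extension. Every chain is bounded by its union, so there is a maximal pair $(t,L)$.

Suppose $X_t\ne X$. Then $t\in I$. Put $F=\{\rho\ge t\}$. By Lemmas 1 and 2, $F$ is covered by open sets $V_i$ such that $L$ is trivial on $X_t\cap V_i$. By (A), the transition functions $g_{ij}$ extend to unique holomorphic germs at all points of $F\cap V_i\cap V_j$. By uniqueness, these germs form sections of $\mathcal O|_F$ that still satisfy $g_{ii}=1$ and $g_{ij}g_{jk}=g_{ik}$. They define a class in $H^1(F,\mathcal O^*|_F)$. By (T), $L$ extends to an open neighbourhood $N$ of $F$.

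Since $\rho$ is proper, $\rho(X\setminus N)$ is closed in $I$. It is contained in $(-\infty,t)$, and $t\in I$. Hence $X_s\subset N$ for some $s<t$, contradicting maximality. ∎

## 3. Proofs of the classical facts (A) and (B)

Besides (T), we use the Weierstrass theorems, Laurent series, the maximum principle, and the vanishing of $H^1(\,\cdot\,,\mathcal O)$ on Stein domains. Normalize $t=0$. Take $q=2$ for (A) and $q=3$ for (B).

### 3.1. A branched Hartogs figure

Choose coordinates $(z,\zeta,w)\in\mathbb C^{q-1}\times\mathbb C\times\mathbb C^{n-q}$ centred at $p$, and shrink $U$, so that $\rho$ is strictly plurisubharmonic in $(z,\zeta)$ on $U$. In this section $|z|$ is the maximum norm.

Taylor's formula gives $\delta>0$ and a holomorphic polynomial $f(z,\zeta)$ of degree at most 2, with $f(0)=0$, such that $\rho(z,\zeta,0)\ge\operatorname{Re}f+\delta(|z|^2+|\zeta|^2)$ near $0$. Add $\zeta^3$ to $f$ and shrink $U$. Then $f(0,\zeta)\not\equiv0$, and
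$$\rho(z,\zeta,0)>\operatorname{Re}f(z,\zeta)\qquad\text{for }(z,\zeta,0)\in U\setminus\{0\}.\tag{1}$$

Put $u=(f,w)$ and $\pi=(z,u)$. Apply Weierstrass preparation to $f(z,\zeta)-\tau$. The map $(\pi,\zeta)$ then identifies a neighbourhood of $0$ in $U$ with the zero set in $T\times\mathbb C$ of a Weierstrass polynomial in $\zeta$, of some degree $d$. Here $T$ is a polydisc around $0$ in $(z,u)$-space.

Restrict $\pi$ to this neighbourhood. It is a proper map onto $T$, with $\pi^{-1}(0)=\{0\}$, and preimages of Stein open sets are Stein. Weierstrass division [GR, Chapter 2] gives
$$\mathcal O(\pi^{-1}W)=\bigoplus_{k=0}^{d-1}\zeta^k\,\pi^*\mathcal O(W)\qquad\text{for all open }W\subset T.\tag{2}$$

By (1), $\rho>0$ on $\{u=0\}\setminus\{0\}$. Fix a small $r>0$. Choose $\kappa>0$ with $\rho>\kappa$ on $\{u=0,\ |z|=r\}$. Then choose $r'\in(0,r)$ with $\rho<\kappa$ on $\{u=0,\ |z|\le r'\}$. Since $\pi$ is proper, there is a polydisc $D$ around $0$ such that, whenever $u\in D$,
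$$\rho>\kappa\ \text{ if }|z|=r,\qquad \rho>0\ \text{ if }r'\le|z|\le r,\qquad \rho<\kappa\ \text{ if }|z|\le r'.\tag{3}$$
By (1), $\rho$ is also positive where $u=(\tau,0)$ with $\tau>0$. So there is a polydisc $D'\subset D$ such that $\rho>0$ whenever $|z|\le r$ and $u\in D'$.

Write $\Delta=\{|z|<r\}$ and $S=\{r'<|z|<r\}$, and put
$$P=\pi^{-1}(\Delta\times D),\qquad \Sigma=\pi^{-1}(S\times D),\qquad P'=\pi^{-1}(\Delta\times D').$$
Then $P$ is a neighbourhood of $p$, and $\Sigma\cup P'\subset\Omega\cap P$.

### 3.2. Proof of (A)

Holomorphic functions on the Hartogs figure $(S\times D)\cup(\Delta\times D')$ extend to $\Delta\times D$. By (2), there is therefore $G\in\mathcal O(P)$ with $G=g$ on $\Sigma\cup P'$. To get (A) with $V=P$, it suffices to show that every component $C$ of $\Omega\cap P$ meets $\Sigma$.

Suppose instead that $|z|\le r'$ on $C$. Let $\Gamma$ be a fibre of $u|_P$ that meets $C$. On the compact set $\overline C\cap\Gamma$, the function $\rho$ has a positive maximum, which must be attained in $C$. So $\rho|_\Gamma$ has a local maximum. But $\Gamma$ is an analytic set of positive dimension at each point, and it lies in a slice $w=\text{const}$ on which $\rho$ is strictly plurisubharmonic. This contradicts the maximum principle. ∎

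**Lemma 3.** *Let $\Omega_s=\{\rho_s>0\}$, $0\le s<s_*\le\infty$, be an increasing family in a complex manifold $Y$, with each $\rho_s$ 2-convex. Assume that*

- *$\Omega_s=\bigcup_{s'<s}\Omega_{s'}$ for $s>0$;*
- *every neighbourhood of $\overline{\Omega_s}$ contains some $\Omega_{s'}$ with $s'>s$.*

*If $E\to Y$ is a holomorphic fibre bundle with fibre $\mathbb C$, then every holomorphic section of $E$ over $\Omega_0$ extends uniquely to $\bigcup_s\Omega_s$.*

*Proof.* Two sections that agree on $\Omega_s$ agree near its closure, hence on some $\Omega_{s'}$ with $s'>s$. Agreement passes to increasing unions, so extensions are unique. By (A) and (T), a section on $\Omega_s$ extends to a neighbourhood of the closure, hence to some $\Omega_{s'}$ with $s'>s$. By uniqueness, existence also passes to increasing unions. ∎

### 3.3. Proof of (B)

Now $z=(z_1,z_2)$. Let $\gamma\in H^1(\Omega\cap U,\mathcal O)$.

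*Step 1: $\gamma$ vanishes on $\Sigma$.* The Stein sets $\Sigma_j=P\cap\{|z_j|>r'\}$, $j=1,2$, cover $\Sigma$. So $\gamma|_\Sigma$ is represented by one holomorphic function on $\Sigma_1\cap\Sigma_2$. By (2), this function has a unique expansion
$$\sum_{k<d}\ \sum_{l,m\in\mathbb Z}a_{klm}(u)\,\zeta^kz_1^lz_2^m,\qquad a_{klm}\in\mathcal O(D).$$
It is a coboundary exactly when $a_{klm}=0$ for all $k$ and all $l,m<0$. The same criterion holds over $D'$. But $\gamma$ vanishes on the Stein set $P'$. Hence these coefficients vanish on $D'$, and therefore on $D$.

*Step 2: $\gamma$ vanishes on $\Omega$ near $p$.* Put $Y=\Omega\cap P$. Let $E\to Y$ be the bundle with fibre $\mathbb C$ whose transition maps are translations by a cocycle representing $\gamma$. It has a section over an open set exactly when $\gamma$ vanishes there.

Choose $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. On $P$ put
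$$\rho_s=\rho-\kappa+s\kappa\,\chi\circ u,\qquad \Omega_s=\{\rho_s>0\},\qquad 0\le s<1 .$$
Note that $\{\rho_s\ge0\}\subset Y$. On $\ker du$, which has dimension at least 2, the Levi form of $\chi\circ u$ is zero and that of $\rho$ is positive definite. So $\rho_s$ is 2-convex.

The first condition of Lemma 3 is clear. For the second, the set $K=\{x\in P:\rho(x)\le\kappa,\ u(x)\in\operatorname{supp}\chi\}$ is compact by (3), and $\Omega_{s'}\setminus K\subset\Omega_0$ for all $s'$. Let $N$ be an open set containing $\{\rho_s\ge0\}$. For $s'>s$ close to $s$, we have $\rho_{s'}<0$ on the compact set $K\setminus N$. Thus $\Omega_{s'}\subset N$.

By (3), $\Omega_0\subset\Sigma$, so Step 1 gives a section of $E$ over $\Omega_0$. By Lemma 3 it extends to $\bigcup_s\Omega_s$. This union contains $\Omega\cap V$, where $V\subset P$ is any neighbourhood of $p$ on which $\chi\circ u=1$. ∎

## 4. The other results of Fornæss, Sibony and Wold

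### 4.1. Uniqueness

In the setting of the Theorem, let $L,L'$ be line bundles on $X$. *Every isomorphism between them over $\{\rho>c\}$ extends uniquely to an isomorphism over $X$.* Indeed, apply Lemma 3 with $\rho_s=\rho-c+s$ to the isomorphism and to its inverse. The two extensions are mutually inverse by uniqueness.

### 4.2. Removable submanifolds

For real analytic CR submanifolds, the following is [FSW, Theorem 2.1].

**Corollary 4.** *Let $M$ be a closed $C^2$ submanifold of a complex $n$-manifold $X$, with $\dim_{\mathbb C}(T_pM\cap iT_pM)\le n-3$ for all $p\in M$. Then every line bundle on $X\setminus M$ extends to $X$.*

*Proof.* Let $r_1,\dots,r_k$ be defining functions for $M$ near $p$ with independent differentials, and put $\rho=\sum r_j^2$. Its Levi form at $p$ is $2\sum|\partial r_j|^2$, whose kernel is $T_pM\cap iT_pM$. So $\rho$ is 3-convex near $p$, and $k\ge3$. The set $\{\rho>0\}$ is the complement of $M$ and is locally homotopy equivalent to $S^{k-1}$. By Lemma 1, the bundle is trivial on $W\setminus M$ for some neighbourhood $W$ of $p$. The transition functions extend across $M$ by (A), and the cocycle relations persist by continuity. ∎

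### 4.3. Exhaustions with corners

A function is *$q$-convex with corners* if it is locally the maximum of finitely many $q$-convex functions. As in [FSW], we use the smoothing theorem of Diederich and Fornæss [DF]: on an $n$-manifold, such a function is a uniform limit of smooth $\lfloor n/(n-q+1)\rfloor$-convex functions.

**Corollary 5** ([FSW, Theorem 1.8]). *Let $\rho$ be an exhaustion of a complex $n$-manifold $X$ that is $q$-convex with corners, where $q\ge(2n+3)/3$. Then every line bundle $L$ on $\{\rho>c\}$ extends uniquely to $X$.*

*Proof.* The hypothesis says that $n/(n-q+1)\ge3$. Morse functions are dense in the fine $C^2$ topology, so there are 3-convex Morse exhaustions $\rho_k$ with $|\rho_k-\rho|<3^{-k}$. The sets $Y_k=\{\rho_k>c+2\cdot3^{-k}\}$ increase to $\{\rho>c\}$.

By the Theorem, $L|_{Y_k}$ extends to a bundle $L_k$ on $X$. By §4.1, the identity of $L|_{Y_k}$ extends to an isomorphism $L_k\cong L_{k+1}$. Composing these gives compatible isomorphisms $L_1|_{Y_k}\cong L|_{Y_k}$, so $L_1$ extends $L$. Uniqueness follows from §4.1 applied to $\rho_1$. ∎

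### 4.4. Complements of laminations

The remaining main result of [FSW] is independent of line bundles. The proof below avoids both the explicit Levi form computation and the use of Peternell's theorem in [FSW]. The use of the distance function goes back to Barth [Ba]; see also Matsumoto [Ma]. The final patching is standard; compare Bungart [Bu].

**Proposition 6** ([FSW, Theorem 1.6]). *Let $K\subset\mathbb P^n$ be a nonempty compact set that contains a germ of a $q$-dimensional complex submanifold through each of its points. Then $\mathbb P^n\setminus K$ has an exhaustion that is $(q+1)$-convex with corners.*

*Proof.* Let $\hat K\subset\mathbb C^{n+1}$ be the closed cone over $K$. With Euclidean norms, the function
$$\lambda([z])=\log|z|^2-\log\operatorname{dist}(z,\hat K)^2$$
is a continuous exhaustion of $\mathbb P^n\setminus K$. We claim that near each $p=[z_0]\notin K$ there is a $(q+1)$-convex function $\varphi_p\le\lambda$ with equality at $p$. Let $x_0\in\hat K$ be a point nearest to $z_0$, and put $v=z_0-x_0\neq0$.

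Suppose first that $x_0\ne0$. Then $\hat K$ contains a $(q+1)$-dimensional complex submanifold $Z$ through $x_0$, with $x_0\in T_{x_0}Z\subset v^\perp$. Write $v^\perp=T_{x_0}Z\oplus E$ with $E$ a complex subspace. Since $z_0\notin v^\perp$, the map $Z\times E\to\mathbb P^n$, $(x,e)\mapsto[x+v+e]$, is a local biholomorphism at $(x_0,0)$. In this chart put
$$\varphi_p=\log|x+v+e|^2-\log|v+e|^2 .$$
Then $\varphi_p\le\lambda$, with equality at $p$. On the $(q+1)$-dimensional submanifold $\{e=0\}$, the Levi form of $\varphi_p$ is the Fubini–Study form, which is positive definite.

Suppose next that $x_0=0$. Then $z_0\perp\hat K$. Choose linearly independent unit vectors $y_0,\dots,y_q\in\hat K$. For each $j$,
$$\lambda([z])\ \ge\ -\log\Bigl(1-\frac{|\langle z,y_j\rangle|^2}{|z|^2}\Bigr)\ \ge\ \frac{|\langle z,y_j\rangle|^2}{|z|^2},$$
with equality at $p$. Let $\varphi_p$ be the average of the right sides. Its Levi form at $p$ is semipositive of rank $q+1$. This proves the claim.

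Take a small coordinate ball $B_p$, with coordinate $\xi$ centred at $p$, on which $|\lambda-\lambda(p)|<1$. For $0<\delta\ll\varepsilon\ll1$, the function $\psi_p=\varphi_p-\varepsilon|\xi|^2+\delta$ is $(q+1)$-convex near $\overline{B_p}$. It is greater than $\lambda$ at $p$ and less than $\lambda$ on $\partial B_p$.

Cover each compact set $\{m\le\lambda\le m+1\}$, $m=0,1,\dots$, by finitely many sets $B_p\cap\{\psi_p>\lambda\}$ with $p$ in that compact set. The chosen balls form a locally finite family. Let $\psi(x)$ be the maximum of $\psi_p(x)$ over the chosen balls containing $x$. Then $\psi>\lambda$, so $\psi_p$ does not contribute to the maximum near $\partial B_p$. Hence $\psi$ is $(q+1)$-convex with corners, and it is an exhaustion. ∎
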